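# A short proof of the sharp support bound for discrete harmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ be a discrete harmonic function on $\mathbb Z^d$ with $u(0)\ne0$. Wang proved that $u$ is nonzero at $\gtrsim n^2$ points of $\{-n,\dots,n\}^d$ when $d=3$, and at $\gtrsim n^{d^2/(2d-1)}$ points when $d\ge4$. He conjectured that the correct exponent is $\lfloor d/2\rfloor+1$. We give a short, self-contained proof with the conjectured exponent, using only linear algebra and a greedy covering argument. The same proof gives the optimal exponent for every eigenvalue, and hence also Wang's bounds on the Zariski dimension of the support.

## 1. Introduction

Fix $d\ge2$ and let $Q_n=\{-n,\dots,n\}^d$. For $u:\mathbb Z^d\to\mathbb C$ put
$$(T_iu)(x)=u(x+e_i),\qquad A=\sum_{i=1}^d\,(T_i+T_i^{-1}).$$
The function $u$ is *harmonic* if $Au=2du$. Let $m_d(n)$ be the least value of $|\operatorname{supp}u\cap Q_n|$ over harmonic $u$ with $u(0)\neq0$.

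### Previous results

The work of Buhovsky, Logunov, Malinnikova and Sodin [1] gives $m_2(n)\asymp n^2$. Wang [5, Theorem 1.1] proved
$$m_3(n)\ge cn^2,\qquad m_d(n)\ge c_dn^{d^2/(2d-1)}\quad(d\ge4),\qquad m_d(n)\le(2n+1)^{\lfloor d/2\rfloor+1}.\tag{1}$$
He conjectured that the upper bound has the right order [5, Conjecture 1.4].

Wang's two lower bounds have separate proofs. For $d\ge4$ he uses Gröbner bases, determinant norms, invariant theory and refinements of Green's hyperplane restriction theorem. For $d=3$ he uses Cayley–Bacharach relations, Macaulay's theorem, the Bigatti–Geramita–Migliore theorem and Serre duality.

A parallel line of work allows a bounded potential and also bounds $|u|$ from below at the points counted. Li and Zhang [3] obtained $cn^2/\log n$ points for $d=3$. Liu, Shi and Zhang [4] obtained $c_dn^{\lceil d/2\rceil}/\log n$ points for all $d\ge3$, building on Li's Pascal uncertainty principle [2]. This improves (1) for odd $d\ge5$, but does not give (1) for $d=3$ or for even $d$.

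### New results

For $\lambda\in\mathbb C$ put
$$\kappa=\begin{cases}\lfloor d/2\rfloor+1,&\lambda\ne0,\\ \lceil d/2\rceil,&\lambda=0.\end{cases}$$

**Theorem 1.** *There is $c_d>0$, depending only on $d$, such that every solution of $Au=\lambda u$ with $u(0)\ne0$ satisfies*
$$|\operatorname{supp}u\cap Q_n|\ge c_d\,n^{\kappa}\qquad\text{for all }n\ge1.$$
*For each $\lambda$, some such solution has $|\operatorname{supp}u\cap Q_n|=(2n+1)^\kappa$ for all $n$. In particular,*
$$c_d\,n^{\lfloor d/2\rfloor+1}\le m_d(n)\le(2n+1)^{\lfloor d/2\rfloor+1}.$$

The exponent is $2$ when $d=3$, and in general $\lfloor d/2\rfloor+1\ge(d+1)/2>d^2/(2d-1)$. So Theorem 1 contains all of (1) and proves Wang's conjecture. To my knowledge, the sharp order of $m_d(n)$ was not known for any $d\ge4$. Wang's second main result [5, Theorem 1.3] follows at once.

**Corollary 2.** *If $Au=\lambda u$ and $u\not\equiv0$, then the Zariski closure of $\operatorname{supp}u$ in $\mathbb C^d$ has dimension at least $\kappa$. This is optimal for every $\lambda$.*

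### The method

We look at the first support point in an orthant. Suppose its median coordinate, measured from the vertex of the orthant, is $r$. In the directions of the larger coordinates, $u$ vanishes on one side of this point up to distance $r$. A dimension count then produces $\gtrsim r^\kappa$ support points nearby. In the directions of the smaller coordinates, these points lie within $2r$ of the vertex. Moving the vertex shows that a $\kappa$-dimensional projection of the support, counted with multiplicity, has positive density.

The commutator identity (3), its use together with the rank of polynomials on the support, the basis (6) and the examples in Section 5 come from [5]. They are elementary and are proved again here. Searching for support next to a region where $u$ vanishes, and then covering, is in the spirit of [1, 3]. The new steps are the median argument in Section 2 and Lemma 6. The proof of Theorem 1 quotes no result from the references.

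## 2. Reduction to a local estimate

Fix a solution $u$ of $Au=\lambda u$ and put $b=\lceil d/2\rceil$. Then $\kappa\le d-b+1$. Moreover $\kappa=b$, except that $\kappa=b+1$ when $d$ is even and $\lambda\ne0$.

Let $\mathbb N=\{0,1,2,\dots\}$. For $B\subset\{1,\dots,d\}$, let $\mathbb Z^B\subset\mathbb Z^d$ be the sublattice spanned by the $e_i$ with $i\in B$, and let $x_B$ be the coordinate projection of $x$ to $\mathbb Z^B$.

Order $\mathbb Z^d$ by the sum of the coordinates, breaking ties lexicographically. This total order, written $\prec$, is invariant under translations.

**Definition.** Let $r\in\mathbb N$. A point $y\in\operatorname{supp}u$ is a *corner of size $r$* if there is a set $B$ of $b$ indices such that
$$u(y+h)=0\qquad\text{for all }h\in Q_r\cap\mathbb Z^B\text{ with }h\prec0.$$

**Proposition 3.** *There is $\gamma>0$, depending only on $d$, such that every corner $y$ of size $r$ satisfies*
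$$|\operatorname{supp}u\cap(y+Q_r)|\ge\gamma\,(r+1)^\kappa.$$

We prove this in Sections 3 and 4.

**Proof of the lower bound in Theorem 1.** Let $E=\operatorname{supp}u\cap Q_n$ and $m=\lfloor n/(2d)\rfloor$.

*Step 1: each orthant gives a corner.* Fix $p\in\{-m,\dots,0\}^d$. The orthant $p+\mathbb N^d$ contains the support point $0$, and only finitely many of its points precede $0$. So it contains a $\prec$-first support point $y$. Put $\alpha=y-p\in\mathbb N^d$. Since $y\preceq0$, we have $\sum_i\alpha_i\le dm$.

Let $r$ be the $b$-th largest coordinate of $\alpha$. There is a set $B$ of $b$ indices with $\alpha_i\ge r$. Since $\kappa\le d-b+1$, there is also a set $J$ of $\kappa$ indices with $\alpha_i\le r$.

If $h\in Q_r\cap\mathbb Z^B$ and $h\prec0$, then $y+h$ lies in the orthant and precedes $y$, so $u(y+h)=0$. Thus $y$ is a corner of size $r$. We have $y+Q_r\subset Q_{2dm}\subset Q_n$, and every $x\in y+Q_r$ satisfies $\|x_J-p_J\|_\infty\le2r$. By Proposition 3,
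$$\bigl|\{x\in E:\ \|x_J-p_J\|_\infty\le2r\}\bigr|\ge\gamma\,(r+1)^\kappa.\tag{2}$$

*Step 2: Vitali's covering argument.* Some set $J$ occurs for at least $2^{-d}(m+1)^d$ of the points $p$. Their projections $p_J$ form a set $X\subset\mathbb Z^J$ with $|X|\ge2^{-d}(m+1)^\kappa$. By (2), each $\xi\in X$ is the centre of a cube $C_\xi\subset\mathbb Z^J$, of some radius $2r_\xi$, such that at least $\gamma(r_\xi+1)^\kappa$ points of $E$ project into $C_\xi$.

Go through these cubes from largest to smallest, keeping a cube if it is disjoint from those already kept. Every $C_\xi$ meets a kept cube $C_\zeta$ with $r_\zeta\ge r_\xi$, and then $\|\xi-\zeta\|_\infty\le4r_\zeta$. Since the kept cubes are disjoint,
$$2^{-d}(m+1)^\kappa\le|X|\le\sum_{C_\zeta\text{ kept}}(8r_\zeta+1)^\kappa\le8^\kappa\gamma^{-1}|E|.$$
As $m+1>n/(2d)$, the lower bound follows. ∎

## 3. Counting points near a corner

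Translate the corner in Proposition 3 to $y=0$, and let $B$ be as in the definition. Put
$$\ell=\lfloor r/2\rfloor,\qquad N=|\operatorname{supp}u\cap Q_r|.$$
Since $\ell+1\ge(r+1)/2$, it suffices to bound $N$ below by a constant multiple of $(\ell+1)^\kappa$.

The Laurent polynomial ring $R=\mathbb C[T_1^{\pm1},\dots,T_d^{\pm1}]$ acts on functions on $\mathbb Z^d$. It contains
$$P=A-\lambda\qquad\text{and}\qquad V_i=T_i-T_i^{-1},$$
and $Pu=0$. In multi-index notation, define
$$H_k=\operatorname{span}\bigl\{(V^\beta u)|_{Q_\ell}:\ \beta\in\mathbb N^d,\ |\beta|=k\bigr\}.$$

**Lemma 4.** $\displaystyle\sum_{k=0}^{\ell}\dim H_k\le N$.

*Proof.* Regard $x_i$ as a multiplication operator. Then $T_i^{\pm1}x_i=(x_i\pm1)T_i^{\pm1}$, so $Px_i=x_iP+V_i$. Since $V_i$ commutes with $P$, this gives $P^kx_i=x_iP^k+kV_iP^{k-1}$. Using $Pu=0$, induction on $k$ now yields
$$P^k(x^\beta u)=\begin{cases}k!\,V^\beta u,&|\beta|=k,\\0,&|\beta|<k.\end{cases}\tag{3}$$

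Let $U_k=\operatorname{span}\{(x^\beta u)|_{Q_r}:|\beta|\le k\}$ and $U_{-1}=0$. These functions vanish off $\operatorname{supp}u$, so $\dim U_\ell\le N$.

For $k\le\ell$, the values of $P^kw$ on $Q_\ell$ depend only on the values of $w$ on $Q_r$. By (3), $P^k$ therefore induces a linear map from $U_k$ onto $H_k$ that vanishes on $U_{k-1}$. Hence $\dim H_k\le\dim U_k-\dim U_{k-1}$. Sum over $k$. ∎

**Lemma 5.** *Let $f=\sum_af_aT^a\in R$ be nonzero, with all its exponents $a$ in $Q_\ell\cap\mathbb Z^B$. If $a^*$ is its $\prec$-largest exponent, then $(fu)(-a^*)\ne0$.*

*Proof.* We have $(fu)(-a^*)=\sum_af_a\,u(a-a^*)$. For each exponent $a\ne a^*$, the point $a-a^*$ lies in $Q_r\cap\mathbb Z^B$ and precedes $0$, so $u$ vanishes there. The sum is therefore $f_{a^*}u(0)\neq0$. ∎

**Proof of Proposition 3 when $\kappa=b$.** Let $k\le\ell$, and consider the monomials $V^\beta$ of degree $k$ in the $V_i$ with $i\in B$. They are linearly independent in $R$, because the $\prec$-largest exponent of $V^\beta$ is $\beta$. All their exponents lie in $Q_\ell\cap\mathbb Z^B$. By Lemma 5, the corresponding functions $(V^\beta u)|_{Q_\ell}$ are linearly independent in $H_k$. Counting these monomials for all $k\le\ell$, Lemma 4 gives
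$$N\ge\binom{\ell+b}{b}\ge\frac{(\ell+1)^b}{b!}.\tag{4}$$
This is the required bound. ∎

The lower bound in Theorem 1 is now proved for every odd $d$, including $d=3$, and for $\lambda=0$.

## 4. One more power when $\lambda\ne0$

Keep the notation of Section 3 and let $\lambda\ne0$. Multiplying $u$ by $(-1)^{x_1+\dots+x_d}$ preserves its support and replaces $\lambda$ by $-\lambda$. So we may assume
$$\lambda\notin(-\infty,0].\tag{5}$$
We will use the equation $Pu=0$ to show that $\dim H_k\gtrsim k^b$.

The sequence $1,\,T_i,\,V_i,\,T_iV_i,\,V_i^2,\dots$ is triangular, with diagonal entries $\pm1$, with respect to $1,\,T_i,\,T_i^{-1},\,T_i^2,\,T_i^{-2},\dots$. Hence the products
$$T^\varepsilon V^\beta,\qquad\varepsilon\in\{0,1\}^d,\quad\beta\in\mathbb N^d,\tag{6}$$
form a basis of $R$ over $\mathbb C$. Let $R_{<k}$, $R_k$ and $I_k$ be the spans of the basis elements with $|\beta|<k$, $|\beta|=k$ and $|\beta|\ge k$, respectively. Then $R=R_{<k}\oplus I_k$, and $I_k$ is the ideal generated by the $V^\beta$ with $|\beta|=k$.

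The identities $T_i+T_i^{-1}=2T_i-V_i$ and $(T_i+T_i^{-1})T_i=T_iV_i+2$ show that
$$PR_{<k}\subset R_{<k+1}.\tag{7}$$

**Lemma 6.** *For each $k\ge1$ there is a subspace $L\subset R_k+PR$ of dimension $\binom{k+b-1}{b}$ whose elements have all their exponents in $\{1-k,\dots,k\}^d\cap\mathbb Z^B$.*

*Proof.* Let $\pi:R\to R_{<k}$ be the projection along $I_k$. Put
$$G=\prod_{i\in B}(T_i-1)^k,\qquad L=\bigl\{\pi(Gg):\ g\in\mathbb C[T_i:i\in B],\ \deg g<k\bigr\}.$$

*Exponents.* Elements of $L$ are combinations of basis elements (6) that have $|\beta|<k$ and involve only the variables indexed by $B$. Their exponents lie in the stated set.

*Dimension.* View Laurent polynomials as functions on $(\mathbb C^*)^d$. At the point $(-1,\dots,-1)$ every $V_i$ vanishes, while $G$ does not. If $\pi(Gg)=0$, then $Gg\in I_k$, so $g$ vanishes to order at least $k$ at this point. Since $\deg g<k$, this forces $g=0$. Thus $g\mapsto\pi(Gg)$ is injective, and $\dim L=\binom{k+b-1}{b}$.

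*Inclusion.* Let $M$ be the ideal generated by $G$ in the finite-dimensional algebra $R/I_k$. The $T_i$ act on $M$ as commuting operators, so they can be triangularized simultaneously. We have
$$(T_i-1)^k(T_i+1)^k=T_i^kV_i^k\in I_k.$$
So every eigenvalue of $T_i$ on $M$ is $\pm1$. For $i\in B$ the only possible eigenvalue is $-1$, because $(T_i+1)^kG\in I_k$. Hence every eigenvalue of $A$ on $M$ is real and at most $-2b+2(d-b)\le0$. By (5), $P=A-\lambda$ is invertible on $M$.

Now let $f\in L$. Its class modulo $I_k$ lies in $M$, so $f-Pw\in I_k$ for some $w\in R$. Replacing $w$ by $\pi(w)$, we may take $w\in R_{<k}$. By (7),
$$f-Pw\in I_k\cap R_{<k+1}=R_k.$$
Thus $f\in R_k+PR$. ∎

**Proof of Proposition 3 when $\kappa=b+1$.** Let $1\le k\le\ell$, take $L$ from Lemma 6, and put $D=\{-\ell,\dots,\ell-1\}^d$. Every exponent $a$ of an element of $L$ satisfies $a\in Q_\ell\cap\mathbb Z^B$ and $-a\in D$. By Lemma 5, the map $f\mapsto(fu)|_D$ is injective on $L$.

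Since $L\subset R_k+PR$ and $Pu=0$, the image of this map lies in the span of the functions $(T^\varepsilon V^\beta u)|_D$ with $\varepsilon\in\{0,1\}^d$ and $|\beta|=k$. For each fixed $\varepsilon$, these functions span a space of dimension at most $\dim H_k$, because $D+\varepsilon\subset Q_\ell$. Therefore
$$\binom{k+b-1}{b}\le2^d\dim H_k.$$
Also $\dim H_0=1$. Lemma 4 gives
$$N\ge1+2^{-d}\sum_{k=1}^{\ell}\binom{k+b-1}{b}=1+2^{-d}\binom{\ell+b}{b+1}\ge\frac{(\ell+1)^{b+1}}{2^{d+1}(b+1)!}.$$
This is the required bound. ∎

## 5. Sharpness and Zariski dimension

**The examples in Theorem 1.** On $\mathbb Z^2$, let $\phi(s,t)=(-1)^s$ if $s+t=0$, and $\phi(s,t)=0$ otherwise. Every point has either no neighbour on this diagonal, or two neighbours on it with opposite values. So $\phi$ is an eigenfunction with eigenvalue $0$.

Put $j=d-\kappa$. Then $2j\le d$, with equality only if $\lambda=0$. Hence there is $\rho\in\mathbb C^*$ with $(d-2j)(\rho+\rho^{-1})=\lambda$. Eigenvalues add under products in separate variables, so
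$$u(x)=\prod_{i=1}^{j}\phi(x_{2i-1},x_{2i})\prod_{i=2j+1}^{d}\rho^{x_i}$$
satisfies $Au=\lambda u$ and $u(0)=1$. Its support is the set of lattice points in the $\kappa$-dimensional subspace $\{x_{2i-1}+x_{2i}=0,\ 1\le i\le j\}$. Exactly $(2n+1)^\kappa$ of them lie in $Q_n$. This completes the proof of Theorem 1. ∎

**Proof of Corollary 2.** Translate so that $u(0)\neq0$. Let $Z$ be the Zariski closure of $\operatorname{supp}u$, and let $s=\dim Z$. By Noether normalization, some linear map $\mathbb C^d\to\mathbb C^s$ with integer coefficients has fibres of bounded cardinality on $Z$. It sends $Q_n$ to a set of $O(n^s)$ points, so $|Z\cap Q_n|=O(n^s)$. Theorem 1 now forces $s\ge\kappa$. The examples above attain equality. ∎
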